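\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of Finite Element Methods\\ for the Helmholtz Equation\\
at a Fixed Number of Points per Wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use a Rellich identity, in which derivatives are replaced by differences along
the periods of the mesh, to study the standard finite element method of degree $p$
for the Helmholtz impedance problem in dimension $d\ge 2$. On periodic meshes and
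their smooth images we prove that the discrete problem is uniquely solvable and
stable, uniformly in the wave number $k\ge k_0$ and the mesh size $h$, as soon as
$kh$ is small. This extends the one-dimensional theorem of Ihlenburg and
Babu\v{s}ka. Earlier results in higher dimensions require $k(kh)^{2p}$ to be small.
We also show that on general quasi-uniform meshes uniform stability fails
whenever $k(kh)^{2p}$ is unbounded.
\end{abstract}

\section{Introduction}

This paper is concerned with the stability of the standard finite element method
for the Helmholtz equation when the wave number $k$ is large and the number of
elements per wavelength is kept fixed. Suppose that $\Omega\subset\R^d$, $d\ge2$,
is a bounded Lipschitz domain and that the obstacle $D$ is an open set, possibly
empty, with $\overline D\subset\Omega$. The model problem is
\begin{equation}\label{model}
-\Delta u-k^2u=f\ \text{ in }\Omega\setminus\overline D,\qquad
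u=0\ \text{ on }\partial D,\qquad
\frac{\partial u}{\partial\nu}-iku=g\ \text{ on }\partial\Omega .
\end{equation}

By a \emph{periodic mesh} we mean a locally finite, face-to-face partition
$\mathcal T$ of $\R^d$ into closed simplices, or into closed parallelepipeds,
which is invariant under a lattice $\Lambda$ of rank $d$. Fix $p\ge1$. Let $V_h$
be the space of functions in $H^1(\R^d;\mathbb C)$ that are polynomials of degree
at most $p$ on each element of $h\mathcal T$. For parallelepipeds the degree is
counted in each edge variable separately. Let $\Omega_h$ be the interior of the
union of the elements that meet $\Omega$. Thus $\Omega_h=\Omega$ if
$\overline\Omega$ is a union of elements. Put
$$
X_h=\{v|_{\Omega_h}:\ v\in V_h,\ v=0\text{ on }D\}.
$$
The finite element problem is to find $u_h\in X_h$ such that
\begin{equation}\label{fem}
b(u_h,v)=\int_{\Omega_h}f\bar v\,dx+\int_{\partial\Omega_h}g\bar v\,d\sigma
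\qquad\text{for all }v\in X_h,
\end{equation}
where
\begin{equation}\label{form}
b(u,v)=\int_{\Omega_h}\big(\nabla u\cdot\nabla\bar v-k^2u\bar v\big)\,dx
-ik\int_{\partial\Omega_h}u\bar v\,d\sigma .
\end{equation}
We write $\|\cdot\|_S$ for the norm of $L^2(S)$ and
$\tn{v}_S^2=\|\nabla v\|_S^2+k^2\|v\|_S^2$. The estimate in question is
\begin{equation}\label{stability}
\tn{u_h}_{\Omega_h}\le C\big\{\|f\|_{\Omega_h}+\|g\|_{\partial\Omega_h}\big\},
\end{equation}
with $C$ independent of $k$ and $h$.

In one dimension Ihlenburg and Babu\v{s}ka \cite{IB1,IB2} proved such an estimate
on uniform meshes under the sole condition $kh\le c$. To our knowledge, all proofs
of (\ref{stability}) in higher dimensions require at least
\begin{equation}\label{threshold}
k(kh)^{2p}\le c,
\end{equation}
which forces the number of points per wavelength to grow with $k$. It has remained
open whether $kh\le c$ is enough. We show that the answer is yes for periodic
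meshes and no for general quasi-uniform meshes, in every dimension and for every
degree.

\begin{thm}\label{thm-stability}
Let $\mathcal T$ be a periodic mesh. Suppose that $D$ is empty, or star-shaped with
respect to every point of a ball. There exist $k_0,c_0,C>0$, depending only on
$\Omega$, $D$, $\mathcal T$ and $p$, with the following property. If $k\ge k_0$ and
$kh\le c_0$, then (\ref{fem}) has a unique solution for all $f\in L^2(\Omega_h)$
and $g\in L^2(\partial\Omega_h)$, and the solution satisfies (\ref{stability}).
Moreover,
\begin{equation}\label{infsup}
\inf_{0\ne u\in X_h}\ \sup_{0\ne v\in X_h}\
\frac{|b(u,v)|}{\tn{u}_{\Omega_h}\tn{v}_{\Omega_h}}\ge\frac1{Ck}.
\end{equation}
\end{thm}

For the error estimate we assume that $\Omega$ has the usual $H^2$ regularity:
\begin{equation}\label{H2}
\|v\|_{H^2(\Omega)}\le C\big\{\|\Delta v\|_\Omega+\|v\|_{H^1(\Omega)}
+\|G\|_{H^1(\Omega)}\big\}
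\end{equation}
whenever $v,G\in H^1(\Omega)$, $\Delta v\in L^2(\Omega)$ and
$\partial v/\partial\nu=G$ on $\partial\Omega$. This holds, for example, in convex
polygons \cite{Gr}.

\begin{thm}\label{thm-error}
In Theorem \ref{thm-stability}, suppose also that $D=\emptyset$, that
$\Omega_h=\Omega$, and that (\ref{H2}) holds. Let $u\in H^1(\Omega)$ solve
(\ref{model}). If $k\ge k_0$ and $kh\le c_0$, then
$$
\tn{u-u_h}_\Omega\le C(1+k^2h)\inf_{v\in X_h}\tn{u-v}_\Omega .
$$
In particular, $\tn{u-u_h}_\Omega\le C(kh+k^3h^2)\,k^{-1}\|u\|_{H^2(\Omega)}$ if
$u\in H^2(\Omega)$.
\end{thm}

A \emph{grid} is a product of partitions of the coordinate axes. Its Kuhn
triangulation divides each box into $d!$ simplices around the main diagonal.

\begin{thm}\label{thm-example}
Let $\Omega=(-1,1)^d$ and $D=\emptyset$. There exists $c=c(d,p)>0$ such that,
whenever $k\ge1/c$ and $kh\le c$, there are two grids of $\Omega$, with all
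spacings in $[ch,h]$, for which the following hold.

{\rm (i)} On the Kuhn triangulation of the first grid, the finite element problem
of degree $p$, with $g=0$ and a suitable $f$, has a solution $u_h\neq0$ with
$$
\tn{u_h}_\Omega\ge c\,k(kh)^{2p}\,\|f\|_\Omega .
$$

{\rm (ii)} On the boxes of the second grid, the same is true with
$$
\tn{u_h}_\Omega\ge c\exp\big(c\,k(kh)^{2p}\big)\,\|f\|_\Omega .
$$
\end{thm}

Theorem \ref{thm-stability} is a special case of a result for variable
coefficients. Let $A=(a_{ij})$ be a real symmetric matrix and $\rho$ a real
function, both of class $C^2$ with bounded derivatives on $\R^d$. Let $\gamma$ be
measurable on $\partial\Omega_h$. We assume that
\begin{equation}\label{ellipticity}
\mu|\xi|^2\le A\xi\cdot\xi\le\mu^{-1}|\xi|^2,\qquad
\mu\le\rho\le\mu^{-1},\qquad \mu\le\gamma\le\mu^{-1}
\end{equation}
for some $\mu>0$, and we replace (\ref{form}) by
\begin{equation}\label{general-form}
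b(u,v)=\int_{\Omega_h}\big(A\nabla u\cdot\nabla\bar v-k^2\rho u\bar v\big)\,dx
-ik\int_{\partial\Omega_h}\gamma u\bar v\,d\sigma .
\end{equation}
The nontrapping condition is that, for some smooth real vector field $Z$ and smooth
real function $\beta$,
\begin{equation}\label{nontrapping}
2a_{ij}\,\partial_iZ_m\,\xi_j\xi_m
+\big(\beta a_{ij}-\dv(a_{ij}Z)\big)\xi_i\xi_j>0,
\qquad \dv(\rho Z)-\beta\rho>0
\end{equation}
on $\overline\Omega\setminus D$, for all $\xi\in\R^d\setminus\{0\}$. We say that
$Z$ \emph{points out of} $D$ if, for each $x_0\in\partial D$, we have $Z(x_0)\ne0$
and $D$ coincides near $x_0$ with the region below a Lipschitz graph, in
orthonormal coordinates whose last axis has the direction of $Z(x_0)$.

\begin{thm}\label{thm-general}
Let $\mathcal T$ be a periodic mesh. Assume (\ref{ellipticity}) and
(\ref{nontrapping}), with $Z$ pointing out of $D$. Then the conclusions of
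Theorem \ref{thm-stability} hold for the form (\ref{general-form}). The constants
now depend also on $A$, $\rho$, $\mu$, $Z$ and $\beta$.
\end{thm}

We comment next on earlier work and on the scope of these results.

\begin{remark}
For the continuous problem in star-shaped geometries, the analogue of
(\ref{stability}) follows by testing the equation with the Rellich multiplier
$x\cdot\nabla u$ \cite{Me,He}. With $Z=x$ and $\beta=d-1$, condition
(\ref{nontrapping}) reads $A-(x\cdot\nabla)A>0$ and $\rho+x\cdot\nabla\rho>0$, as
in \cite{GPS}. Since $x\cdot\nabla u_h$ is not a finite element function, discrete
stability has usually been deduced from continuous stability by the duality
argument of Schatz \cite{Sch}. This works when $k(kh)^p$ is small \cite{Me,MS}.
Refined duality arguments reach (\ref{threshold}). They are due to Wu \cite{Wu}
for $p=1$, to Du and Wu \cite{DW} for all $p$, and to Galkowski and Spence
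\cite{GS} in a very general setting. The same condition is assumed in the recent
paper \cite{LWY}. The one-dimensional results of \cite{IB1,IB2}, including the
error bound $kh+k^3h^2$, rest instead on an explicit discrete Green's function.

Methods with added dissipative penalty terms are solvable on every mesh
\cite{FW,Wu}. For the standard method, unique solvability without a resolution
condition is studied in \cite{BSTV}.
\end{remark}

\begin{remark}\label{remark-meshes}
Theorem \ref{thm-stability} covers Cartesian meshes, their usual triangulations
and equilateral triangulations, on any Lipschitz domain that they fit. The domain
need not be convex or star-shaped. Every Lipschitz polytope with rational vertices
is fitted by some periodic mesh, for all $h\in\{1,\frac12,\frac13,\dots\}$. Indeed,
its facets lie in hyperplanes $\nu\cdot x\in\mathbb Z$ with $\nu\in\mathbb Z^d$.
Cut $\R^d$ along all these hyperplanes and along $x_i\in\mathbb Z$, and take the
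barycentric subdivision.

Theorem \ref{thm-general} covers curvilinear and smoothly graded meshes. Suppose
that $\Omega_h=\Omega$ and that $F$ is a smooth diffeomorphism defined near
$\overline\Omega$. The method for (\ref{model}) in $F(\Omega)$, with trial
functions $v\circ F^{-1}$, pulls back to a problem of the form
(\ref{general-form}). By (\ref{invariant}) below, condition (\ref{nontrapping})
does not depend on the coordinates. It therefore holds with $Z=(DF)^{-1}F$ and
$\beta=d-1$.
\end{remark}

\begin{remark}
The functions $u_h$ in Theorem \ref{thm-example} vanish outside
$[-\frac23,\frac23]^d$. The examples are therefore unaffected by the boundary
condition and by the rest of the domain and mesh. They show that the powers in
(\ref{threshold}) cannot be improved for quasi-uniform meshes.

Our results say nothing about meshes that are only piecewise periodic, such as
uniform refinements of an arbitrary coarse mesh. We also stress that stability
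does not remove the pollution error \cite{BS}, and that no consistency is claimed
when $\Omega_h\ne\Omega$.
\end{remark}

The proof of Theorem \ref{thm-general} starts from an idea of Kenig and Shen
\cite{KS1,KS2} in periodic homogenization. To obtain Rellich estimates at large
scales, they replace the multiplier $\partial u/\partial x_d$ by the difference
of $u$ over one period. The extra quadratic term that this produces has a good
sign. On a periodic mesh, lattice translations preserve $V_h$, so differences of
this kind are admissible test functions. For the Helmholtz equation, however, the
extra term is
$$
\frac1\ell\int\phi\,\big(|\nabla(w-Tw)|^2-k^2|w-Tw|^2\big)\,dx,
$$
where $T$ is a translation of length about $\ell$ and $\phi$ is a weight. This has
no sign, and it carries the large factor $1/\ell$.

We overcome this by replacing $1-T$ with a power series $P(T)$ whose real part
vanishes identically at low frequencies (Section 3). The extra term then involves
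only frequencies at which the discrete equation is elliptic. We take the step
$\ell$ to be a small fixed fraction of the wavelength. Since $P(T)$ translates in
one direction only, the test function can be made to vanish near the boundary, or
on the obstacle, and no discrete boundary terms have to be computed (Sections 4
and 5). No estimate for the continuous problem is used.

Discrete multipliers were used earlier by Infante and Zuazua \cite{IZ} and Zuazua
\cite{Zu} for semi-discrete wave equations on an interval and a square.
Translations in a cone of directions appear in Savar\'e's regularity theory
\cite{Sa}. One-sided difference formulas whose symbols have nonnegative real part
are familiar from Dahlquist's work \cite{Da}. The examples of Section 6 combine
the spurious reflection at a change of mesh size \cite{Ba} with the Bragg mirror
of optics.

Throughout the paper, norms without a subscript are taken over $\R^d$, and
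$(F,G)=\int_{\R^d}F\cdot\overline G\,dx$. We write $T_yv(x)=v(x-y)$. The concentric
dilate of a ball $B$ by the factor $t$ is $tB$. Repeated coordinate indices are
summed. We always assume that $k\ge1$ and $kh\le1$, and constants $C,c$ never
depend on $k$ or $h$.

\section{Finite element functions}

In Sections 2--5 we work under the assumptions of Theorem \ref{thm-general}, and
we put
$$
a(w,v)=\int_{\R^d}\big(A\nabla w\cdot\nabla\bar v-k^2\rho w\bar v\big)\,dx .
$$
A \emph{finite element function} is a function that agrees locally with members of
$V_h$. We use the equally spaced Lagrange nodes, and $I$ denotes nodal
interpolation. By scaling, a finite element function $v$ satisfies
\begin{equation}\label{nodal}
h\|\nabla v\|_K\le C\|v\|_K,\qquad
\|v\|_K^2\approx h^d\sum_{x\in K}|v(x)|^2,\qquad
\|v\|_{K'}^2\approx h^{d-1}\sum_{x\in K'}|v(x)|^2
\end{equation}
on each element $K$ and each facet $K'$, where the sums run over nodes. We also use
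the standard approximation property \cite{SZ}: for every $w\in H^2(\R^d)$ there is
$v\in V_h$ with
\begin{equation}\label{approx}
\|w-v\|+h\|\nabla(w-v)\|\le Ch^2\|\nabla^2w\|.
\end{equation}
If $v$ vanishes on an open set, then it vanishes on every element meeting that set.
Hence so does $I(\phi v)$, for any continuous $\phi$.

The next lemma is a form of the superapproximation property of Nitsche and Schatz
\cite{NS}.

\begin{lemma}\label{super}
For a finite element function $v$, a function $\phi$ and an element $K$,
\begin{gather}
\|I(\phi v)\|_K\le C\|\phi\|_\infty\|v\|_K,\qquad
\|\nabla I(\phi v)\|_K\le\|\phi\|_\infty\|\nabla v\|_K
+C\|\nabla\phi\|_\infty\|v\|_K,\label{super1}\\
\tn{I(\phi v)-\phi v}_K\le Ch\|\nabla\phi\|_{C^1}\tn{v}_K.\label{super2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $x_0\in K$. Since $I(\phi v)=\phi(x_0)v+I((\phi-\phi(x_0))v)$, the estimates
(\ref{super1}) follow from (\ref{nodal}). Let $v_0$ be the mean of $v$ on $K$ and
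$\phi_1$ the first order Taylor polynomial of $\phi$ at $x_0$. On $K$ the operator
$I$ reproduces $\phi_1v_0+\phi(x_0)(v-v_0)$. So $I(\phi v)-\phi v=IR-R$, where
$$
R=(\phi-\phi_1)v_0+(\phi-\phi(x_0))(v-v_0).
$$
On $K$ we have
$|R|+h|\nabla R|\le Ch^2\|\nabla\phi\|_{C^1}(|v_0|+\sup_K|\nabla v|)$, and the same
bound follows for $IR$. This gives (\ref{super2}).
\end{proof}

\begin{lemma}\label{commutator}
Let $w,v$ be finite element functions and $\chi$ a smooth real function. Suppose
that $\chi$ or $v$ has compact support. Define
$$
\mathcal C_\chi(w,v)=a(I(\chi w),v)-a(w,I(\chi v)).
$$
Then $|\mathcal C_\chi(w,v)|\le C\|\nabla\chi\|_{C^1}\tn{w}_S\|v\|_S$, where $S$ is
the union of the elements in the support of $v$ on which $\chi$ is not constant.
\end{lemma}

\begin{proof}
An integration by parts gives
$$
a(\chi w,v)-a(w,\chi v)
=-\int_S\big(2A\nabla\chi\cdot\nabla w+w\dv(A\nabla\chi)\big)\bar v\,dx .
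$$
By (\ref{super2}), inserting the two interpolations changes this by at most
$Ch\|\nabla\chi\|_{C^1}\tn{w}_S\tn{v}_S$. Finally $h\tn{v}_S\le C\|v\|_S$ by
(\ref{nodal}).
\end{proof}

The last lemma of this section controls translations that need not belong to the
lattice.

\begin{lemma}\label{slow}
Let $h\le r\le1$. Suppose that $w\in V_h$ and
$$
|(A\nabla w,\nabla v)|\le\eta\big(\|\nabla v\|+r^{-1}\|v\|\big)
\qquad\text{for all }v\in V_h .
$$
Then for every $y\in\R^d$,
$$
\|T_y\nabla w-\nabla w\|\le C\eta+C\,\frac{|y|+h}{r}\,\|\nabla w\|.
$$
\end{lemma}

\begin{proof}
Let $\mathcal L=-\dv(A\nabla)$ on $\R^d$ and $\widetilde w=(1+r^2\mathcal L)^{-1}w$.
By $H^2$ regularity and the spectral theorem,
$$
\|\nabla^2\widetilde w\|\le C\big(\|\mathcal L\widetilde w\|
+\|\nabla\widetilde w\|\big)\le Cr^{-1}\|\nabla w\|.
$$
Give $H^1(\R^d)$ the inner product
$\langle u,v\rangle=(A\nabla u,\nabla v)+r^{-2}(u,v)$, and let $w^*$ be the
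orthogonal projection of $\widetilde w$ onto $V_h$. For $v\in V_h$,
$$
\langle w-w^*,v\rangle=\langle w-\widetilde w,v\rangle=(A\nabla w,\nabla v).
$$
Taking $v=w-w^*$ gives $\|\nabla(w-w^*)\|\le C\eta$. By (\ref{approx}),
$\|\nabla(w^*-\widetilde w)\|\le Ch\|\nabla^2\widetilde w\|$. It remains to note
that $\|T_y\nabla\widetilde w-\nabla\widetilde w\|\le|y|\,\|\nabla^2\widetilde w\|$.
\end{proof}

\section{A Rellich identity for one-sided differences}

We call $P(\theta)=\sum_{n\ge0}c_ne^{in\theta}$ an \emph{admissible symbol} if the
$c_n$ are real and rapidly decreasing, and
\begin{equation}\label{symbol}
\sum c_n=0,\qquad\sum nc_n=-1,\qquad 2\re P=q_1q_2,
\end{equation}
where $q_1,q_2$ are smooth, real, $2\pi$-periodic functions that vanish on
$[-1,1]$.

\begin{lemma}\label{symbols}
There is an admissible symbol with $c_0=0$, and there is one with $q_1=q_2$.
\end{lemma}

\begin{proof}
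Let $R=\sum_{n\in\mathbb Z}R_ne^{in\theta}$ be smooth, real and even, with $R=0$ on
$[-2,2]$. Put $c_0=R_0/2$ and $c_n=R_n$ for $n\ge1$. Then $2\re P=R$ and
$\sum c_n=R(0)/2=0$. Fej\'er's formula
$|n|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos n\theta}{1-\cos\theta}\,d\theta$ gives
$$
\sum nc_n=\frac12\sum_{n\in\mathbb Z}|n|R_n
=-\frac1{4\pi}\int_{-\pi}^\pi\frac{R(\theta)}{1-\cos\theta}\,d\theta .
$$
The functions $1$ and $(1-\cos\theta)^{-1}$ are linearly independent on $(2,\pi)$.
So we can choose $R$ with $R_0=0$ and $\sum nc_n=-1$. Taking $q_2=R$, and for
$q_1$ a cutoff function equal to $1$ on the support of $R$, we get the first
symbol. For the second take $R=q^2$, where $q\not\equiv0$ is even, vanishes on
$[-2,2]$, and is suitably normalized.
\end{proof}

Fix an admissible symbol, a vector $z\in\Lambda$, a real
$\phi\in C_0^\infty(\R^d)$ and a number $t>0$. The constants in this section may
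depend on these data. Let $\ell\le1/k$ be a positive integer multiple of $h$, and
put $T=T_{\ell z}$. This operator is unitary on $L^2(\R^d)$, commutes with
$\nabla$, and preserves $V_h$. For a smooth periodic function
$q=\sum\hat q_ne^{in\theta}$ we write $q(T)=\sum\hat q_nT^n$. Define
\begin{equation}\label{omega}
\omega(w)=\sup_{|y|\le\ell}\tn{T_yw-w}+\ell\,\tn{w}.
\end{equation}
Then $\tn{T_yw-w}\le(1+|y|/\ell)\,\omega(w)$ for all $y\in\R^d$. Summing over $n$,
we obtain
\begin{equation}\label{calculus}
\big\|[\Phi,q(T)]\big\|_{L^2\to L^2}\le C\ell\,\|\nabla\Phi\|_\infty,
\qquad\quad
\tn{q(T)w}\le C\omega(w)\ \text{ if }q(0)=0,
\end{equation}
where $\Phi$ is multiplication by a bounded Lipschitz function or matrix.

For a real vector field $Y$ and a real function $\alpha$, let
$$
\aligned
\mathcal R(w;Y,\alpha)=\re\int_{\R^d}\Big\{
&2a_{ij}\,\partial_iY_m\,\partial_jw\,\partial_m\bar w
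+\big(\alpha a_{ij}-\dv(a_{ij}Y)\big)\partial_jw\,\partial_i\bar w\\
&+k^2\big(\dv(\rho Y)-\alpha\rho\big)|w|^2\Big\}\,dx .
\endaligned
$$
This is linear in $(Y,\alpha)$. The classical Rellich identity states that, for
$w\in C_0^\infty(\R^d)$,
\begin{equation}\label{invariant}
\mathcal R(w;Y,\alpha)=2\re a(w,Y\cdot\nabla w)
+\int\alpha\big(A\nabla w\cdot\nabla\bar w-k^2\rho|w|^2\big)\,dx .
\end{equation}
We need substitutes in which the test function lies in $V_h$. For the part
involving $\alpha\in C_0^\infty(\R^d)$, the product rule and (\ref{super2}) give
\begin{equation}\label{equipartition}
\big|\mathcal R(w;0,\alpha)-a(w,I(\alpha w))\big|\le C_\alpha k^{-1}\tn{w}^2,
\qquad w\in V_h .
\end{equation}
The part involving $Y$ is the subject of the next proposition.

\begin{prop}\label{identity}
For $w\in V_h$ put $w_1=q_1(T)w$, $w_2=q_2(T)w$, and
\begin{gather}
v=I\Big(\phi\,\ell^{-1}\sum_{0\le n\le t/\ell}c_nT^nw\Big)\in V_h,
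\label{multiplier}\\
\mathcal H(w)=\re\int\phi\,
\big(A\nabla w_1\cdot\nabla\bar w_2-k^2\rho\,w_1\bar w_2\big)\,dx.\notag
\end{gather}
Then $\|v\|\le C\tn{w}$ and
\begin{equation}\label{discrete-Rellich}
\big|2\re a(w,v)-\mathcal R(w;\phi z,0)-\ell^{-1}\mathcal H(w)\big|
\le C\omega(w)\tn{w}.
\end{equation}
\end{prop}

\begin{proof}
Let $Q=\ell^{-1}P(T)$ and $\omega=\omega(w)$. Since $\sum c_n=0$,
$$
Qw=-\sum_n nc_n\int_0^1T_{sn\ell z}(z\cdot\nabla w)\,ds .
$$
As $\sum nc_n=-1$, it follows that
\begin{equation}\label{Q-approx}
\|Qw\|\le C\|\nabla w\|,\qquad\|Qw-z\cdot\nabla w\|\le C\omega .
\end{equation}
The terms of $Q$ with $n>t/\ell$ have total operator norm at most $C\ell$. Hence
$\|v\|\le C\tn{w}$. Also, by Lemma \ref{super} and (\ref{calculus}),
$$
\tn{v-\phi Qw}\le Ch\tn{Qw}+C\ell\tn{w}\le C\omega .
$$
So it suffices to prove (\ref{discrete-Rellich}) with $\phi Qw$ in place of $v$.

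Put $\mathbf w=(\nabla w,kw)$, and let $\Phi$ be the symmetric block diagonal
matrix with blocks $\phi A$ and $-\phi\rho$. Then
\begin{equation}\label{split}
a(w,\phi Qw)=(\mathbf w,\Phi Q\mathbf w)+(A\nabla w\cdot\nabla\phi,Qw).
\end{equation}
By (\ref{Q-approx}), twice the real part of the last term equals the first term of
$\mathcal R(w;\phi z,0)$, up to $O(\omega\tn{w})$. Since
$Q+Q^*=\ell^{-1}q_1(T)q_2(T)$ and $q_1(T)$ is self-adjoint,
$$
\aligned
2\re(\mathbf w,\Phi Q\mathbf w)
&=\big(\mathbf w,\Phi(Q+Q^*)\mathbf w\big)+\big(\mathbf w,[Q^*,\Phi]\mathbf w\big)\\
&=\ell^{-1}\big(q_1(T)\mathbf w,\Phi q_2(T)\mathbf w\big)
+\ell^{-1}\big(\mathbf w,[\Phi,q_1(T)]q_2(T)\mathbf w\big)
+\big(\mathbf w,[Q^*,\Phi]\mathbf w\big).
\endaligned
$$
The real part of the first term on the last line is $\ell^{-1}\mathcal H(w)$. The
second term is $O(\omega\tn{w})$ by (\ref{calculus}). For the third we write
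$$
[Q^*,\Phi]\mathbf w(x)
=\sum_nc_n\,\frac{\Phi(x+n\ell z)-\Phi(x)}{\ell}\,\mathbf w(x+n\ell z).
$$
The quotient equals $n\,z\cdot\nabla\Phi(x)+O(n^2\ell)$, and
$\|T^{-n}\mathbf w-\mathbf w\|\le Cn\omega$. Thus
$$
\big\|[Q^*,\Phi]\mathbf w+(z\cdot\nabla\Phi)\mathbf w\big\|\le C\omega .
$$
Finally, $-(\mathbf w,(z\cdot\nabla\Phi)\mathbf w)$ is the sum of the two remaining
terms of $\mathcal R(w;\phi z,0)$.
\end{proof}

The vanishing of $q_1$ and $q_2$ near $\theta=0$ is used in the following lemma.

\begin{lemma}\label{high}
Let $w\in V_h$, and suppose that $k\ell$ is sufficiently small.

{\rm (i)} If $|a(w,v)|\le\eta\tn{v}$ for all $v\in V_h$, then
$|\mathcal H(w)|\le C\eta^2+C\ell^2\tn{w}^2$.

{\rm (ii)} If $q_1=q_2$ and $\phi\ge0$, then $\mathcal H(w)\ge-C\ell^2\tn{w}^2$.
\end{lemma}

\begin{proof}
Choose a smooth periodic function $s$ with $s(\theta)(1-e^{i\theta})=1$ for
$1\le|\theta|\le\pi$. Then
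\begin{equation}\label{reproduce}
w_j=s(T)(1-T)w_j,\qquad j=1,2 .
\end{equation}
Hence $\|w_j\|\le C\ell\|\nabla w_j\|$. For small $k\ell$ this implies
$\tn{w_j}^2\le Ca(w_j,w_j)$. By (\ref{calculus}), applied to $A$ and $\rho$,
$$
a(w_j,w_j)\le|a(w,q_j(T)w_j)|+C\ell\,\tn{w}\,\tn{w_j}.
$$
Since $q_j(T)w_j\in V_h$, the hypothesis of (i) gives
$\tn{w_j}\le C\eta+C\ell\tn{w}$. This proves (i).

In case (ii) the function $\sqrt\phi$ is Lipschitz, because
$0\le\phi\in C_0^2(\R^d)$. Multiply (\ref{reproduce}) by $\sqrt\phi$ and commute,
using (\ref{calculus}). This gives
$$
\|\sqrt\phi\,w_1\|\le C\|(1-T)(\sqrt\phi\,w_1)\|+C\ell\|w_1\|
\le C\ell\|\sqrt\phi\,\nabla w_1\|+C\ell\|w\| .
$$
Therefore
$\mathcal H(w)\ge(\mu-Ck^2\ell^2)\|\sqrt\phi\,\nabla w_1\|^2-C\ell^2k^2\|w\|^2$,
and (ii) follows.
\end{proof}

\section{Averages over the lattice}

In this section and the next, $\eps>0$ is a small parameter and
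\begin{equation}\label{regime}
k\ge\eps^{-2},\qquad kh\le\eps^2 .
\end{equation}
Constants are independent of $\eps$. We choose integer multiples $\ell$ and $r$ of
$h$ such that
\begin{equation}\label{scales}
\eps\le k\ell\le2\eps,\qquad\eps^{1/2}\le kr\le2\eps^{1/2}.
\end{equation}
The quantities $h/\ell$, $\ell/r$ and $r$ tend to zero with $\eps$, and we take
$\eps$ small without further comment. Let $u\in X_h$ be a solution of (\ref{fem})
for the form (\ref{general-form}), and put
$$
E=\tn{u}_{\Omega_h},\qquad
N=\|f\|_{\Omega_h}+\|g\|_{\partial\Omega_h}+k\|u\|_{\partial\Omega_h}.
$$
Our goal is the estimate $E\le CN$. The first step is to replace $u$ by a function
defined on all of $\R^d$.

Let $\Sigma$ be the union of the elements in $\overline\Omega_h$ that touch
$\partial\Omega_h$. Each of them meets both $\Omega$ and its complement, so
$\Sigma$ lies within distance $Ch$ of $\partial\Omega$. Let $M$ be the mean of the
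operators $T_y$ over $y\in h\Lambda$, $|y|\le\ell/4$. It is a self-adjoint
contraction on $L^2(\R^d)$ which commutes with $\nabla$ and preserves $V_h$.

\begin{lemma}\label{trace}
For $F\in L^2(\R^d)$,
$$
\|MF\|_\Sigma\le C(h/\ell)^{1/2}\|F\|,\qquad
\|M(1_\Sigma F)\|\le C(h/\ell)^{1/2}\|F\|_\Sigma .
$$
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, the $Ch$-neighborhood of $\partial\Omega$ meets a ball
of radius $\ell$ in a set of measure at most $Ch\ell^{d-1}$. So at most
$C(\ell/h)^{d-1}$ of the points $x-y$ in the definition of $M$ lie in $\Sigma$.
Thus $M1_\Sigma\le Ch/\ell$. By the Cauchy inequality,
$\int_\Sigma|MF|^2\,dx\le\int|F|^2M1_\Sigma\,dx$. This is the first estimate, and
the second is its dual.
\end{proof}

Let $U\in V_h$ agree with $u$ at the nodes in the open set $\Omega_h$ and vanish at
all other nodes. Then $U=0$ outside $\Omega_h$ and on $D$. On $\Omega_h$ the
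function $e=u-U$ is supported in $\Sigma$. Every node of $\partial\Omega_h$ lies
on a facet contained in $\partial\Omega_h$, so (\ref{nodal}) gives
\begin{equation}\label{lift}
\|e\|_\Sigma+h\tn{e}_\Sigma\le Ch^{1/2}\|u\|_{\partial\Omega_h}
\le Ch^{1/2}k^{-1}N .
\end{equation}
We define $W=MU$. This function belongs to $V_h$ and is supported within distance
$\ell/2$ of $\overline\Omega\setminus D$.

\begin{lemma}\label{size}
We have $\tn{W}\le C(E+N)$ and $E\le C(k\|W\|+N)$.
\end{lemma}

\begin{proof}
Note that
\begin{equation}\label{U-split}
(\nabla U,kU)=1_{\Omega_h}(\nabla u,ku)-1_\Sigma(\nabla e,ke).
\end{equation}
By Lemma \ref{trace} and (\ref{lift}), $\tn{W}\le E+Ck^{-1}\ell^{-1/2}N$. Since
$k^2\ell\ge\eps^{-1}$, this gives the first estimate.

Let $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>\ell\}$. We have $U=u$ within
distance $\ell/4$ of $\Omega'$, and so $\|W-u\|_{\Omega'}\le\ell E$. A point of
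$\Omega_h\setminus\Omega'$ lies in a Lipschitz chart of $\partial\Omega$. There it
is joined to the set where $U=0$ by a vertical segment of length $C\ell$, which
meets $\Sigma$ in a set of length at most $Ch$. Integrate $\nabla U$ along these
segments and apply the Cauchy inequality to each term of (\ref{U-split}). We
obtain
$$
\|U\|^2_{\Omega_h\setminus\Omega'}\le C\ell^2E^2+C\ell h\|\nabla e\|_\Sigma^2
\le C\ell^2E^2+Ck^{-2}N^2 .
$$
With (\ref{lift}), it follows that $k\|u\|_{\Omega_h}\le k\|W\|+C\eps E+CN$. On the
other hand, the real part of (\ref{fem}) with $v=u$ gives
$E\le C(k\|u\|_{\Omega_h}+N)$. The second estimate follows for small $\eps$.
\end{proof}

For constant coefficients we have $a(W,v)=a(U,Mv)$. In general there is a
commutator, and to handle it we use the symmetry of the set over which $M$
averages. Recall the quantity $\omega$ from (\ref{omega}).

\begin{lemma}\label{equation}
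Let $v\in V_h$ vanish within distance $\ell$ of $D$. Then
\begin{equation}\label{equation1}
|a(W,v)|\le Ck^{-1}\big(E+\ell^{-1/2}N\big)\tn{v}.
\end{equation}
If $v$ also vanishes within distance $\ell/2$ of $\partial\Omega$, then
\begin{equation}\label{equation2}
|a(W,v)|\le N\|v\|+C\ell E\,\tn{v}.
\end{equation}
\end{lemma}

\begin{proof}
The function $Mv$ vanishes on $D$, so it may be used in (\ref{fem}). Since
$u=U+e$ on $\Omega_h$,
$$
a(U,Mv)=\int_{\Omega_h}f\,\overline{Mv}\,dx
+\int_{\partial\Omega_h}(g+ik\gamma u)\overline{Mv}\,d\sigma
-\int_\Sigma\big(A\nabla e\cdot\nabla\overline{Mv}-k^2\rho e\,\overline{Mv}\big)\,dx .
$$
By (\ref{nodal}), (\ref{lift}) and Lemma \ref{trace}, the last two integrals are
bounded by
$$
Ck^{-1}h^{-1/2}N\tn{Mv}_\Sigma\le Ck^{-1}\ell^{-1/2}N\tn{v}.
$$
Next put $\mathbf U=(\nabla U,kU)$ and $\mathbf v=(\nabla v,kv)$. Since $A$ and
$\rho$ are Lipschitz, a change of variables in each translation gives
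$$
|a(W,v)-a(U,Mv)|\le C\ell\int|\mathbf U|\,M|\mathbf v|\,dx
\le C\ell E\,\tn{v}+C\ell\,\tn{e}_\Sigma\big\|M|\mathbf v|\big\|_\Sigma ,
$$
where we used (\ref{U-split}). The last term is at most
$Ck^{-1}\ell^{1/2}N\tn{v}$. As $\ell\le1/k$, this proves (\ref{equation1}). Under
the additional assumption, $Mv$ and $M|\mathbf v|$ vanish near $\Sigma$. All terms
involving $\Sigma$ or $\partial\Omega_h$ then drop out, and (\ref{equation2})
follows.
\end{proof}

\section{Local Rellich estimates}

We now prove the following estimate, which is the core of the argument.

\begin{thm}\label{local}
Each $x_0\in\overline\Omega\setminus D$ is the center of a ball $B$, independent of
$\eps$, $k$ and $h$, with the following property. If $0\le\psi\in C_0^\infty(B)$
and $\eps$ is small, then
\begin{equation}\label{local-estimate}
\mathcal R(W;\psi Z,\psi\beta)\le C\eps^{1/4}E^2+C\eps^{-2}N^2 .
\end{equation}
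Here $C$ and the bound on $\eps$ may depend on $x_0$ and $\psi$.
\end{thm}

We first choose the directions of translation.

\begin{lemma}\label{geometry}
Let $x_0\in\overline\Omega\setminus D$. There exist a ball $B=B(x_0,t_0)$, linearly
independent vectors $z_1,\dots,z_d\in\Lambda$, and $t>0$ with $t|z_m|\le t_0$, such
that the following holds for $x\in4B$, $0<s\le t$ and $1\le m\le d$.

{\rm (a)} If $x_0\notin\partial D$, then $5B\cap D=\emptyset$, and
$$
\dist(x,\partial\Omega)\le s\quad\text{implies}\quad\dist(x-sz_m,\Omega)>s .
$$

{\rm (b)} If $x_0\in\partial D$, then $5B\subset\Omega$, the coordinates of $Z(x)$
in the basis $z_1,\dots,z_d$ are positive, and
$$
\dist(x,D)\le s\quad\text{implies}\quad x-sz_m\in D .
$$
\end{lemma}

\begin{proof}
If $x_0\in\Omega\setminus\overline D$, the implication in (a) is vacuous for small
$t_0$ and $t$. Otherwise there are coordinates near $x_0$ and a function
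$G(x)=x_d-\varphi(x')$, with $|\nabla\varphi|\le L$, such that $\Omega=\{G>0\}$ in
case (a) and $D=\{G<0\}$ in case (b). The function $G$ is Lipschitz with constant
$L+1$, and
$$
G(x-sz)\le G(x)-s\big(z\cdot e_d-L|z'|\big),\qquad z\in\R^d .
$$
The directions of lattice vectors are dense. So we can choose linearly independent
$z_m\in\Lambda$ in the open cone $z\cdot e_d>L|z'|$. In case (b) the vector
$Z(x_0)$ is a positive multiple of $e_d$, and we can arrange that its coordinates
in this basis are positive. After multiplying the $z_m$ by a large integer, we have
$z_m\cdot e_d-L|z_m'|>2(L+1)$. In both cases the hypothesis on $x$ gives
$G(x)\le(L+1)s$, and hence $G(x-sz_m)<-(L+1)s$. The conclusions follow if $t_0$ and
then $t$ are small.
\end{proof}

For the rest of this section we fix $B$, $z_m$ and $t$ as in Lemma \ref{geometry},
and a function $\chi\in C_0^\infty(\frac52B)$ with $\chi=1$ on $2B$. The next lemma
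is needed at the obstacle. Its first step is a boundary layer estimate in the
manner of \cite[Section 8]{KS2} and \cite{Sa}.

\begin{lemma}\label{obstacle}
Let $x_0\in\partial D$ and $w=I(\chi U)$. Then $T_{sz_m}w$ vanishes within distance
$s$ of $D$ for $0<s\le t$. Moreover, $\tn{w}\le CE$ and
$\omega(w)\le C\eps^{1/4}(E+N)$.
\end{lemma}

\begin{proof}
The function $w$ is supported in $3B$ and vanishes on $D$. So the first assertion
follows from Lemma \ref{geometry}(b). As $U=u$ on $4B$, we have $\tn{w}\le CE$.

Let $v\in V_h$ vanish on $D$. Then (\ref{fem}) gives
$|a(U,I(\chi v))|\le CN\|v\|$. By Lemma \ref{commutator},
$|a(w,v)|\le C(E+N)\|v\|$. Hence
\begin{equation}\label{obstacle1}
|(A\nabla w,\nabla v)|\le Ck(E+N)\|v\| .
\end{equation}
Put $w'=T_{rz_1}w$ and take $v=w-w'$. This function lies in $V_h$, vanishes on $D$,
and satisfies $\|v\|\le CrE$. By the symmetry of $A$,
$$
(A\nabla v,\nabla v)=2\re(A\nabla w,\nabla v)
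+\big\{(A\nabla w',\nabla w')-(A\nabla w,\nabla w)\big\}.
$$
The expression in braces is at most $CrE^2$. Since $w'$ vanishes on the set
$D_r=\{x:\dist(x,D)<r\}$, we conclude that
\begin{equation}\label{obstacle2}
\|\nabla w\|_{D_r}^2\le Ckr(E+N)^2 .
\end{equation}

Now let $v\in V_h$ be arbitrary. Choose $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ on
$D_{r/4}$, $\zeta=0$ outside $D_{r/2}$, and $|\nabla\zeta|\le C/r$. Then
$v-I(\zeta v)$ vanishes on $D$, and $I(\zeta v)$ is supported in $D_r$. We apply
(\ref{obstacle1}) to the first function and (\ref{obstacle2}) to the second. With
(\ref{super1}) and $kr\le1$, this yields
$$
|(A\nabla w,\nabla v)|\le C(kr)^{1/2}(E+N)\big(\|\nabla v\|+r^{-1}\|v\|\big).
$$
Also $k\|T_yw-w\|\le k\ell\|\nabla w\|$ for $|y|\le\ell$. By Lemma \ref{slow} and
(\ref{scales}),
$$
\omega(w)\le C\big\{(kr)^{1/2}+\ell/r+k\ell\big\}(E+N)\le C\eps^{1/4}(E+N).
$$
\end{proof}

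\noindent{\bf Proof of Theorem \ref{local}.}
Write $\psi Z=\sum_{m=1}^d\phi_mz_m$ with $\phi_m\in C_0^\infty(B)$.

\smallskip
\noindent{\it Case 1: $x_0\notin\partial D$.}
Put $w=I(\chi W)$. Then $w=W$ on $\frac32B$, the support of $w$ is contained in
that of $W$, and $\tn{w}\le C(E+N)$. Apply (\ref{equation1}) to $I(\chi v)$ and use
Lemma \ref{commutator}. We obtain
\begin{equation}\label{eta}
|a(w,v)|\le\eta\tn{v}\quad\text{for all }v\in V_h,
\qquad\text{with }\eta=Ck^{-1}\big(E+\ell^{-1/2}N\big).
\end{equation}
By (\ref{regime}) and (\ref{scales}),
\begin{equation}\label{eta-size}
\eta\le C\eps^{1/2}(E+N),\qquad \ell^{-1}\eta^2\le C\eps E^2+C\eps^{-2}N^2 .
\end{equation}
From (\ref{eta}) we get
$$
|(A\nabla w,\nabla v)|\le C\big(\eta+kr\tn{w}\big)\big(\|\nabla v\|+r^{-1}\|v\|\big).
$$
So Lemma \ref{slow} gives $\omega(w)\le C\eps^{1/2}(E+N)$.

Take an admissible symbol with $c_0=0$. Let $v_m$ be the function
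(\ref{multiplier}) with $\phi=\phi_m$ and $z=z_m$. Suppose that $x\in B$ and
$\dist(x,\partial\Omega)\le\ell$. For $1\le n\le t/\ell$, Lemma \ref{geometry}(a)
gives $\dist(x-n\ell z_m,\Omega)>\ell$, and therefore $w(x-n\ell z_m)=0$. Thus
$v_m$ vanishes at all nodes within distance $\ell$ of $\partial\Omega$, and hence
at all points within distance $\ell/2$. By (\ref{calculus}) and the bound on the
tail of $Q$ in the proof of Proposition \ref{identity}, we have
$\ell\tn{v_m}\le C\omega(w)$. Since $v_m$ is supported in $\frac32B$, it follows
from (\ref{equation2}) that
$$
|a(w,v_m)|=|a(W,v_m)|\le CN\tn{w}+CE\,\omega(w).
$$
Proposition \ref{identity} and Lemma \ref{high}(i) now give
$$
|\mathcal R(w;\phi_mz_m,0)|
\le C\big(N+\omega(w)\big)(E+N)+C\ell^{-1}\eta^2+C\ell\tn{w}^2 .
$$
By (\ref{equipartition}) and (\ref{eta}),
$$
|\mathcal R(w;0,\psi\beta)|\le C\eta\tn{w}+Ck^{-1}\tn{w}^2 .
$$
In view of (\ref{eta-size}), both right-hand sides are at most
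$C\eps^{1/2}E^2+C\eps^{-2}N^2$. Adding these estimates proves
(\ref{local-estimate}), because $w=W$ on $B$.

\smallskip
\noindent{\it Case 2: $x_0\in\partial D$.}
Now $\phi_m\ge0$ by Lemma \ref{geometry}(b). Put $w=I(\chi U)$, so that $w=u$ on
$\frac32B$. Take an admissible symbol with $q_1=q_2$, and define $v_m$ as before.
By Lemma \ref{obstacle}, every term of the sum in (\ref{multiplier}) vanishes on
$D$. So $v_m$ may be used in (\ref{fem}), and
$$
|a(w,v_m)|\le N\|v_m\|\le CNE .
$$
Proposition \ref{identity} and Lemma \ref{high}(ii) give the one-sided bound
$$
\mathcal R(w;\phi_mz_m,0)\le CNE+C\omega(w)E+C\ell E^2 .
$$
We may also use $I(\psi\beta w)$ in (\ref{fem}). By (\ref{equipartition}),
$$
|\mathcal R(w;0,\psi\beta)|\le CNE+Ck^{-1}E^2 .
$$
Finally, $W=Mw$ on $B$ and $\tn{Mw-w}\le\omega(w)$. Hence
$$
|\mathcal R(W;\psi Z,\psi\beta)-\mathcal R(w;\psi Z,\psi\beta)|\le C\omega(w)E .
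$$
Since $\omega(w)\le C\eps^{1/4}(E+N)$, these three estimates imply
(\ref{local-estimate}).
\qed

\section{Trapping by the mesh}

In this section $A$ is the identity, $\rho=1$, $k$ is large, $kh$ is small, and
$$
\tau=(kh)^{2p}.
$$
The meshes are built from grids with spacings in $[ch,h]$. The estimates
(\ref{nodal}) and Lemmas \ref{super} and \ref{commutator} do not use periodicity,
so they hold for such meshes, also in one dimension.

\begin{lemma}\label{example1}
There is a grid of $\R^d$, with spacings in $[ch,h]$, whose Kuhn triangulation
carries a finite element function $u\ne0$ supported in $[-\frac23,\frac23]^d$ such
that
$$
|a(u,v)|\le C(k\tau)^{-1}\tn{u}\,\|v\|
$$
for every compactly supported finite element function $v$.
\end{lemma}

\begin{proof}
\emph{Step One: a simple eigenvalue.}
Let $L=\pi/k$, and let $\delta\in(0,\frac14)$ be a constant to be fixed. Divide
$[0,\delta L]$ into intervals with lengths in $[h/4,h/2]$, and $[\delta L,L]$ into
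intervals with lengths in $[\delta^2h/4,\delta^2h/2]$. Extend this partition of the
$x_1$-axis with period $L$. On the other axes use the uniform spacing $h/2$.

Let $H$ be the space of real $H^1_{\rm loc}$ functions with $v(x+Le_1)=-v(x)$ that
have period $h/2$ in the other variables. Let $H_h$ be its finite element subspace.
Write $\|v\|_*^2$ for the mean of $|v|^2$ over a period cell. The lowest eigenvalue
of $-\Delta$ on $H$ is $k^2$, with eigenfunctions $\cos kx_1$ and $\sin kx_1$. All
other eigenvalues are at least $9k^2$. Call these two eigenfunctions $u_1,u_2$, in
such an order that $\partial_1^{p+1}u_1$ vanishes at $x_1=0$. Let
$\lambda_1\le\lambda_2\le\cdots$ be the Galerkin eigenvalues on $H_h$. In the next
two estimates the constants do not depend on $\delta$.

Let $v\in H_h$ be the one-dimensional interpolant of $u_1$. On $[0,\delta L]$ we
have $|\partial_1^{p+1}u_1|\le\pi\delta k^{p+1}$. Hence
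$$
\|\nabla v\|_*^2-k^2\|v\|_*^2\le\|\nabla(v-u_1)\|_*^2
\le C(\delta^3+\delta^{4p})\tau k^2 .
$$
It follows that $k^2\le\lambda_1\le k^2(1+C\delta^3\tau)$.

Next let $v\in H_h$ be orthogonal to $u_1$. Write $v=\alpha u_2+e$ with $e$
orthogonal to $u_1$ and $u_2$. Then $\|\nabla e\|_*^2\ge9k^2\|e\|_*^2$ and
$$
\|\nabla v\|_*^2-k^2\|v\|_*^2=\|\nabla e\|_*^2-k^2\|e\|_*^2
\ge\tfrac89\|\nabla e\|_*^2 .
$$
Each simplex over $[0,\delta L]$ contains a cube of side $ch$. On this cube
$\partial_1^{p+1}e=-\alpha\,\partial_1^{p+1}u_2$ has constant sign and modulus at
least $|\alpha|k^{p+1}/2$. Taking $p$-th differences of $\partial_1e$ in $x_1$, we
find that $\|\nabla e\|_*^2\ge c\delta\tau k^2\alpha^2$. Thus
$\|\nabla e\|_*^2\ge c\delta\tau k^2\|v\|_*^2$, and the max--min principle gives
$\lambda_2\ge k^2(1+c\delta\tau)$.

We fix $\delta$ so small that $\lambda_2-\lambda_1\ge c\tau k^2$. We then dilate
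the grid by the factor $\sqrt{\lambda_1}/k\in[1,2]$, keeping the same notation.
Now
\begin{equation}\label{gap}
\lambda_1=k^2,\qquad\lambda_2\ge(1+c\tau)k^2 .
\end{equation}

\emph{Step Two: correctors.}
Let $\Psi\in H_h$ be the first eigenfunction, with $\|\Psi\|_*=1$. Let $\varphi_x$
be the nodal basis functions and $m_{xy}=a(\varphi_x,\varphi_y)$. These numbers are
real and symmetric, they are $O(h^{d-2})$, and they vanish unless $|x-y|\le Ch$.
We have $a(\Psi,\varphi_y)=0$ for all nodes $y$. In the notation of
Lemma \ref{commutator},
\begin{equation}\label{nodal-commutator}
\mathcal C_\chi(w,v)=\sum_{x,y}m_{xy}\big(\chi(x)-\chi(y)\big)w(x)\bar v(y).
\end{equation}
For $1\le j\le d$ and $v\in H_h$, let $F_j(v)$ be the sum of
$\mathcal C_{x_j}(\Psi,\varphi_y)v(y)$ over the nodes $y$ of one period, divided by
the volume of the period cell. By Lemma \ref{commutator} and (\ref{nodal}),
$|F_j(v)|\le Ck\|v\|_*$. The numbers $m_{xy}(x_j-y_j)\Psi(x)\Psi(y)$ are
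antisymmetric in $x,y$, and are unchanged when $x$ and $y$ are shifted by the same
period. Therefore $F_j(\Psi)=0$. Expanding in the eigenfunctions of $H_h$ and using
(\ref{gap}), we obtain $\Psi_j\in H_h$ such that
\begin{equation}\label{corrector}
a(\Psi_j,\varphi_y)=-\mathcal C_{x_j}(\Psi,\varphi_y)\ \text{ for all }y,
\qquad \|\nabla\Psi_j\|_*+k\|\Psi_j\|_*\le C\tau^{-1}.
\end{equation}

\emph{Step Three: truncation.}
Let $\chi\in C_0^\infty((-\frac12,\frac12)^d)$ be equal to $1$ on
$[-\frac14,\frac14]^d$, and put $u=I(\chi\Psi+\Psi_j\,\partial_j\chi)$. Since
$u=\Psi$ on $[-\frac15,\frac15]^d$, we have $\tn{u}\ge ck$. By
(\ref{nodal-commutator}) and (\ref{corrector}),
$$
\aligned
a(u,v)&=\mathcal C_\chi(\Psi,v)-\mathcal C_{x_j}\big(\Psi,I(v\,\partial_j\chi)\big)
+\mathcal C_{\partial_j\chi}(\Psi_j,v)\\
&=\sum_{x,y}m_{xy}\big\{\chi(x)-\chi(y)-\nabla\chi(y)\cdot(x-y)\big\}\Psi(x)\bar v(y)
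+\mathcal C_{\partial_j\chi}(\Psi_j,v).
\endaligned
$$
The expression in braces is $O(h^2)$ when $m_{xy}\neq0$. So the sum is at most
$C\|v\|$ in modulus, by (\ref{nodal}). The last term is at most $C\tau^{-1}\|v\|$
by Lemma \ref{commutator}. This proves the lemma.
\end{proof}

For boxes the variables separate. We begin with a single interval. For small
$s>0$ let
$$
b_s(w,v)=\int_{-1}^1(w'v'-s^2wv)\,dx .
$$
We call a real polynomial $w$ of degree at most $p$ a \emph{discrete solution with
fluxes} $J_\pm$ if $b_s(w,v)=s\big(J_+v(1)-J_-v(-1)\big)$ for all polynomials $v$
of degree at most $p$.

\begin{lemma}\label{element}
There are continuous functions
$$
\vartheta(s)=s+O(s^3),\qquad\zeta(s)=1+\gamma_ps^{2p}+O(s^{2p+2}),
\qquad\gamma_p\ne0,
$$
with the following property. Each vector $(w(-1),J_-/\zeta)\in\R^2$ determines a
discrete solution, and $(w(1),J_+/\zeta)$ is the clockwise rotation of this vector
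through the angle $2\vartheta$.
\end{lemma}

\begin{proof}
For $s\le1$ the form $b_s(v,v)$ is comparable to $\int|v'|^2$ on $H_0^1(-1,1)$.
Let $w_e$ and $w_o$ minimize $b_s(w,w)$ among the polynomials of degree at most $p$
with $w_e(\pm1)=1$ and $w_o(\pm1)=\pm1$. They are even and odd, respectively.
Denote the two minima by $2\lambda_e$ and $2\lambda_o$. These are analytic
functions of $s^2$ near $0$.

The corresponding minimizers in $H^1(-1,1)$ are $y_e=\cos sx/\cos s$ and
$y_o=\sin sx/\sin s$, with minima $-2s\tan s$ and $2s\cot s$. In each case the
difference of the two minima is the minimum of $b_s(w-y,w-y)$. This is comparable
to the square of the $L^2$ distance from $y'$ to the polynomials of degree at most
$p-1$, since the orthogonal projection onto these polynomials preserves the mean.
By Taylor expansion,
$$
\aligned
\lambda_e+s\tan s&\approx s^{2p+2},&\qquad\lambda_o-s\cot s&=O(s^{2p+2})
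&\qquad&\text{if $p$ is odd},\\
\lambda_e+s\tan s&=O(s^{2p+4}),&\qquad\lambda_o-s\cot s&\approx s^{2p}
&\qquad&\text{if $p$ is even}.
\endaligned
$$
Define $\zeta>0$ and $\vartheta\in(0,\pi/2)$ by $\lambda_e=-s\zeta\tan\vartheta$
and $\lambda_o=s\zeta\cot\vartheta$. Then $\vartheta=s+O(s^3)$. Also
$\zeta^2=-\lambda_e\lambda_o/s^2$ is analytic in $s^2$, and
$|\zeta^2-1|\approx s^{2p}$. This gives the expansion of $\zeta$.

The discrete solutions are the functions $w=\alpha_1w_e+\alpha_2w_o$, and their
fluxes are given by $sJ_\pm=\pm\alpha_1\lambda_e+\alpha_2\lambda_o$. Hence
$(w(\pm1),J_\pm/\zeta)$ is the value at $\pm1$ of $(y,y'/\vartheta)$, where
$$
y=\alpha_1\frac{\cos\vartheta x}{\cos\vartheta}
+\alpha_2\frac{\sin\vartheta x}{\sin\vartheta}.
$$
As $y''+\vartheta^2y=0$, the last assertion follows.
\end{proof}

\begin{lemma}\label{example2}
There is a grid of $\R^d$, with spacings in $[h/3,h]$, whose boxes carry a finite
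element function $u\ne0$ supported in $[-\frac23,\frac23]^d$ such that
$$
|a(u,v)|\le Ce^{-ck\tau}\tn{u}\,\|v\|
$$
for every compactly supported finite element function $v$.
\end{lemma}

\begin{proof}
Let $\kappa=k/\sqrt d$. We first work on the line, with the form
$a_1(w,v)=\int(w'\bar v'-\kappa^2w\bar v)\,dx$. On an interval of length
$2s/\kappa$ this form rescales to $(\kappa/s)b_s$. So if discrete solutions on
successive intervals have matching values and fluxes, they form a solution of the
Galerkin equations for $a_1$.

For large $n$ choose $s_n\sim\pi/(4n)$ with $\vartheta(s_n)=\pi/(4n)$. An
\emph{$n$-block} consists of $n$ consecutive intervals of length $2s_n/\kappa$.
Across such a block the vector $(w,J/\zeta(s_n))$ turns through a right angle. Let
$n=\lceil2/(\kappa h)\rceil$. For small $kh$, the intervals of an $n$-block and of
a $2n$-block have lengths close to $\pi h/4$ and $\pi h/8$. Place these two blocks
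side by side, starting at $0$, in such an order that their values
$\zeta_1,\zeta_2$ of $\zeta$ satisfy $\zeta_1<\zeta_2$. By Lemma \ref{element},
$$
\varrho=\zeta_1/\zeta_2\le e^{-c\tau}.
$$
The total length $L$ of the two blocks is close to $\pi/\kappa$. Across them, the
pair $(w,J)=(1,0)$ is carried first to $(0,-\zeta_1)$ and then to $(-\varrho,0)$.

Repeat the two blocks periodically on $[0,\infty)$, and reflect the partition and
the solution evenly in $0$. We obtain a finite element function $\Psi$ such that
$a_1(\Psi,v)=0$ for all compactly supported finite element functions $v$, and
\begin{equation}\label{decay}
\Psi(x+L)=-\varrho\,\Psi(x)\qquad\text{for }x\ge0 .
\end{equation}
Choose an integer $m$ with $\frac16\le mL\le\frac15$, so that $m\ge ck$. Let
$y=I(\chi\Psi)$, where $\chi\in C_0^\infty(-\frac12,\frac12)$ and $\chi=1$ on
$[-\frac14,\frac14]$. By Lemma \ref{commutator} and (\ref{decay}),
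$$
|a_1(y,v)|\le C\tn{\Psi}_{\{mL\le|x|\le4mL\}}\|v\|_\R
\le C\varrho^m\tn{\Psi}_{\{|x|\le mL\}}\|v\|_\R
\le Ce^{-ck\tau}\tn{y}_\R\|v\|_\R .
$$
Thus $a_1(y,v)=\int f_1\bar v\,dx$ for some $f_1$ with
$\|f_1\|_\R\le Ce^{-ck\tau}\tn{y}_\R$.

Use this partition on every axis, and put
$$
u(x)=\prod_{i=1}^dy(x_i),\qquad f(x)=\sum_{j=1}^df_1(x_j)\prod_{i\ne j}y(x_i).
$$
Since $d\kappa^2=k^2$, we have $a(u,v)=(f,v)$ for product test functions, and hence
for all $v$. It remains to note that $\|f\|\le d\,\|f_1\|_\R\|y\|_\R^{d-1}$ and
$\tn{u}\ge\tn{y}_\R\|y\|_\R^{d-1}$.
\end{proof}

\section{Proof of Theorems \ref{thm-stability}--\ref{thm-general}}

\noindent{\bf Proof of Theorem \ref{thm-general}.}
Cover the compact set $\overline\Omega\setminus D$ by finitely many balls given by
Theorem \ref{local}. Choose nonnegative smooth functions, supported in these balls,
whose sum is $1$ near $\overline\Omega\setminus D$. By continuity,
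(\ref{nontrapping}) holds uniformly near $\overline\Omega\setminus D$. Assume
(\ref{regime}), and let $u\in X_h$ solve (\ref{fem}). Recall that $W$ is supported
within distance $\ell/2$ of $\overline\Omega\setminus D$. For small $\eps$, summing
the estimates (\ref{local-estimate}) therefore gives
$$
c\tn{W}^2\le\mathcal R(W;Z,\beta)\le C\eps^{1/4}E^2+C\eps^{-2}N^2 .
$$
By Lemma \ref{size}, $E^2\le C\eps^{1/4}E^2+C\eps^{-2}N^2$. We now fix $\eps$ so
small that $C\eps^{1/4}\le\frac12$, and put $k_0=\eps^{-2}$ and $c_0=\eps^2$. Then
$E\le CN$.

The imaginary part of (\ref{fem}) with $v=u$ gives
$$
k^2\|u\|_{\partial\Omega_h}^2\le C\|f\|_{\Omega_h}E+C\|g\|_{\partial\Omega_h}^2 .
$$
Together with $E\le CN$ and the Cauchy inequality, this proves (\ref{stability}).
In particular the solution is unique. It exists because $X_h$ has finite dimension.

To prove (\ref{infsup}), let
$b^+(u,v)=b(u,v)+2k^2\int_{\Omega_h}\rho u\bar v\,dx$. Then
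$\re b^+(v,v)\ge\mu\tn{v}^2_{\Omega_h}$. Given $u\in X_h$, let $\eta$ be the
supremum of $|b(u,v)|$ over $v\in X_h$ with $\tn{v}_{\Omega_h}=1$. Define
$u^+\in X_h$ by $b^+(u^+,v)=b(u,v)$ for all $v\in X_h$. Then
$\tn{u^+}_{\Omega_h}\le C\eta$, and $u-u^+$ solves (\ref{fem}) with
$f=2k^2\rho u^+$ and $g=0$. By (\ref{stability}), $\tn{u}_{\Omega_h}\le Ck\eta$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-stability}.}
Let $x^*$ be the center of the ball with respect to which $D$ is star-shaped, or
any point if $D=\emptyset$. Take $Z=x-x^*$ and $\beta=d-1$. The two expressions in
(\ref{nontrapping}) are then $|\xi|^2$ and $1$. For each $x\in\partial D$, the open
cone joining $x$ to the ball lies in $D$, and the opposite cone lies outside $D$.
Hence $\partial D$ is locally a Lipschitz graph in the direction of $Z$, and $Z$
points out of $D$. So Theorem \ref{thm-general} applies.
\qed

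\medskip
\noindent{\bf Proof of Theorem \ref{thm-error}.}
We use an elliptic projection, as in \cite{FW,Wu}. By the trace inequality, the
coercive form $b^+$ is bounded with respect to $\tn{\cdot}_\Omega$, uniformly in
$k$. Define $u^+\in X_h$ by $b^+(u-u^+,v)=0$ for all $v\in X_h$, and put
$e=u-u^+$. Then
$$
\tn{e}_\Omega\le C\inf_{v\in X_h}\tn{u-v}_\Omega .
$$
Let $w\in H^1(\Omega)$ satisfy $b^+(v,w)=\int_\Omega v\bar e\,dx$ for all
$v\in H^1(\Omega)$. Then $k\tn{w}_\Omega\le\|e\|_\Omega$. Also $-\Delta w+k^2w=e$
in $\Omega$ and $\partial w/\partial\nu=-ikw$ on $\partial\Omega$. By (\ref{H2}),
$\|w\|_{H^2(\Omega)}\le C\|e\|_\Omega$. Extend $w$ to $\R^d$ and let $v$ be the
approximation in (\ref{approx}). We get
$$
\|e\|_\Omega^2=b^+(e,w-v)\le Ch\,\tn{e}_\Omega\|e\|_\Omega .
$$
Finally, $u_h-u^+$ solves (\ref{fem}) with $f=-2k^2e$ and $g=0$. By
Theorem \ref{thm-stability}, $\tn{u_h-u^+}_\Omega\le Ck^2h\tn{e}_\Omega$. This
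proves the first estimate, and the second follows from (\ref{approx}).
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-example}.}
Take the grid and the function $u$ of Lemma \ref{example1} for (i), and those of
Lemma \ref{example2} for (ii). On each axis keep the grid points in
$[-\frac34,\frac34]$, and complete them to a partition of $[-1,1]$ by intervals
with lengths in $[h/3,h]$. Let $v$ be a finite element function on the resulting
mesh of $\Omega$. Let $\widetilde v$ agree with $v$ at the nodes in the support of
$u$ and vanish at the other nodes. Then $b(u,v)=a(u,\widetilde v)$, and
$\|\widetilde v\|\le C\|v\|_\Omega$ by (\ref{nodal}). Hence
$b(u,v)=\int_\Omega f\bar v\,dx$ for all such $v$, where
$\|f\|_\Omega\le C(k\tau)^{-1}\tn{u}_\Omega$ in case (i) and
$\|f\|_\Omega\le Ce^{-ck\tau}\tn{u}_\Omega$ in case (ii). We take $u_h=u$.
\qed

\end{document}
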